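\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathbf 1}
\newcommand{\oD}{\overline D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Reflected stable-like processes on convex domains and horns]{Two-sided heat kernel estimates for reflected stable-like processes on convex domains and horn-shaped regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

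\begin{abstract}
We prove two-sided heat kernel estimates, for all times, for reflected stable-like processes on every convex domain of $\R^d$, bounded or not. The constants do not depend on the domain and remain bounded as the order $\alpha$ tends to $2$, so the result is a non-local form of the Li--Yau estimate. The same estimates hold on horn-shaped regions with doubling volume. The time needed to cross a ball is given by an explicit functional of its shape; for the stable kernel in a convex domain, it depends only on the radius and the two smallest widths of the ball. Although the process has only jumps, the estimates contain a Gaussian term, which cannot be dropped when $d+\alpha\ge3$. As consequences, we find the order of the spectral gap of the regional fractional Laplacian on every convex body, and a criterion for recurrence.
\end{abstract}

\section{Background and main results}

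For an open set $D\subset\R^d$ and $x\in\oD$, write $D(x,r):=D\cap B(x,r)$ and $V(x,r):=|D(x,r)|$. When $D$ is convex, the theorem of Li and Yau \cite{LY} bounds the heat kernel of reflecting Brownian motion above and below by expressions of the form
\begin{equation}\label{LY}
\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{c|x-y|^2}{t}\Big).
\end{equation}
The constants depend only on $d$, however thin $D$ may be. This paper proves the corresponding statement for jump processes.

A symmetric $\alpha$-stable process can be kept in $D$ by killing it at the exit time, or by suppressing the jumps that leave $D$. For the killed process, two-sided estimates were obtained in $C^{1,1}$ sets by Chen, Kim and Song \cite{CKS} and in $\kappa$-fat sets by Bogdan, Grzywny and Ryznar \cite{BGR}. Chen, Kim and Wang \cite{CKW} went beyond fat sets by treating horn-shaped regions, and found that the usual form of the estimates breaks down there. Their work is our starting point.

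The second construction leads to the reflected stable process \cite{BBC}, whose generator is the regional fractional Laplacian with Neumann condition. If $D$ is Ahlfors regular, that is, $V(x,r)\ge cr^d$ for $r\le1$, then Chen and Kumagai \cite{CK} showed that for $t\le1$ its heat kernel is comparable to
\begin{equation}\label{CK}
t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}.
\end{equation}
Cao and Chen \cite{CC} and Murugan \cite{Mu} recently extended this to Ahlfors regular subsets of metric measure spaces. The assumption excludes horns. At large scales it also excludes tubes, slabs and paraboloids, and the constants in \eqref{CK} degenerate along any family of convex bodies that become flat.

In a thin set the killed process dies quickly, whereas the reflected process survives and is slowed down. Two recent results show that its behavior then changes. On thin films the Gagliardo seminorm has a non-local limit for $\alpha<1$ and a local one for $\alpha\ge1$ \cite{BPS}. Also, the Payne--Weinberger inequality \cite{PW} fails for the regional fractional Laplacian \cite{AC}. We are not aware of two-sided heat kernel estimates that are uniform over convex domains, or of any for reflected jump processes in horns.

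\medskip
\noindent{\bf Notation.} We write $a\wedge b:=\min\{a,b\}$, $a\vee b:=\max\{a,b\}$, $B_s:=B(0,s)$ and $x=(x_1,\tilde x)$. The mean of $u$ over $K$ is $u_K$. The positive constants $c$ and $C$ may change from line to line, and depend only on the parameters listed in Theorem \ref{Main} or Theorem \ref{abs}. The relation $a\simeq b$ means $cb\le a\le Cb$.

\subsection{Setting and main result}

Let $j:(0,\infty)\to(0,\infty)$ be non-increasing with $\int_0^1s^{d+1}j(s)\,ds<\infty$. Suppose that, for some $\Lambda\ge1$, $\beta\in(0,2)$ and $\beta'\ge\beta$,
\begin{equation}\label{j}
\Lambda^{-1}\lambda^{-d-\beta'}\le\frac{j(\lambda s)}{j(s)}\le\Lambda\lambda^{-d-\beta},\qquad s>0,\ \lambda\ge1.
\end{equation}
The main example is the stable kernel $j(s)=s^{-d-\alpha}$. Let $J$ be a symmetric Borel function on $D\times D$ with $\Lambda^{-1}j(|z-z'|)\le J(z,z')\le\Lambda j(|z-z'|)$. Set
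\[
\E(u,w):=\frac12\iint_{D\times D}(u(z)-u(z'))(w(z)-w(z'))J(z,z')\,dz\,dz',
\]
and $\F:=\{u\in L^2(D):\E(u,u)<\infty\}$. We denote by $L$ the generator of this Dirichlet form and by $P_t=e^{tL}$ its semigroup.

\begin{definition}
Let $d\ge2$. A \emph{doubling horn} is a set $D=\{x:x_1>0,\ |\tilde x|<f(x_1)\}$, where $f:[0,\infty)\to(0,\infty)$ is non-increasing and Lipschitz, and
\begin{equation}\label{f}
\int_0^rf(s)^{d-1}\,ds\le C_f\,rf(r)^{d-1},\qquad r>0.
\end{equation}
\end{definition}

For a bounded non-empty open set $K$, put
\[
v_K(s):=\frac{s^d|K|}{|K+B_s|},\qquad \A(K,r):=\int_0^rv_K(s)\,s\,j(s)\,ds,\qquad\Psi(K,r):=\frac{r^2}{\A(K,r)}.
\]
Up to constants, $v_K(s)$ is the volume of $K$ divided by the number of balls of radius $s$ needed to cover it. Thus $\A(K,r)$ measures the variance produced per unit time by the jumps in $K$ of length at most $r$. The time scale, its inverse and the associated volume are
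\[
\Phi(x,r):=\Psi(D(x,r),r),\quad R(x,t):=\sup\{r>0:\Phi(x,r)\le t\},\quad W(x,t):=V(x,R(x,t)).
\]
With the conventions $\Phi(x,0)=0$ and $j(0)=\infty$, define
\[
q_c(t,x,y):=\frac1{W(x,t)}\wedge\bigg(t\,j(|x-y|)+\frac1{W(x,t)}\exp\Big(-\frac{c\,\Phi(x,|x-y|)}t\Big)\bigg).
\]

\begin{theorem}\label{Main}
Let $D$ be a non-empty convex open subset of $\R^d$, $d\ge1$, or a doubling horn. Then $P_t$ has a continuous kernel $p$ on $(0,\infty)\times\oD\times\oD$ with $\int_Dp(t,x,y)\,dy=1$, and
\begin{equation}\label{HK}
c_1\,q_{c_2}(t,x,y)\le p(t,x,y)\le c_3\,q_{c_4}(t,x,y),\qquad t>0,\ x,y\in\oD.
\end{equation}
For convex $D$, the constants $c_1,\dots,c_4>0$ depend only on $d,\beta,\beta'$ and $\Lambda$. For a doubling horn, they depend also on $C_f$ and on the Lipschitz constant of $f$.
\end{theorem}

\begin{remark}\label{rem}
(i) By John's theorem, a bounded convex open set $K$ contains an open box $Q$ whose concentric dilate $d^{3/2}Q$ contains $K$. We call the side lengths $\ell_1\le\dots\le\ell_d$ of $Q$ the \emph{widths} of $K$. Then $v_K(s)\simeq\prod_i(\ell_i\wedge s)$. For the stable kernel, $d\ge2$ and $r\ge c\ell_2$, split the integral at $\ell_1$ and $\ell_2$. With constants depending on $d$ and $\alpha$, this gives
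\begin{equation}\label{widths}
\A(K,r)\simeq\begin{cases}\ell_1^{2-\alpha},&1<\alpha<2,\\ \ell_1\big(1+\log(\ell_2/\ell_1)\big),&\alpha=1,\\ \ell_1\ell_2^{1-\alpha},&0<\alpha<1.\end{cases}
\end{equation}
For instance, if $\alpha>1$ then $\Phi(x,r)\simeq r^2\rho^{\alpha-2}$, where $\rho$ is the inradius of $D(x,r)$.

(ii) The kernels $j(s)=(2-\alpha)s^{-d-\alpha}$ with $\alpha\in[\alpha_0,2)$ satisfy \eqref{j} with the same parameters. As $\alpha\to2$, we have $\Phi(x,r)\to r^2$ and $j(r)\to0$, so the bounds in \eqref{HK} turn into \eqref{LY}. If instead $\alpha$ is fixed and $V(x,r)\simeq r^d$, they reduce to \eqref{CK}.

(iii) Take the stable kernel in a tube of unit radius, with $d+\alpha\ge3$. Let $r=|x-y|\to\infty$ and $t=\Phi(x,r)$. Then $p(t,x,y)\simeq1/r$, while $tj(r)=o(1/r)$. So the Gaussian term is needed, and it is the dominant one for typical displacements.

(iv) Condition \eqref{f} holds for $f(s)=\log^{-\theta}(2+s)$ with any $\theta>0$, which is the basic example of \cite{CKW}. It also holds for $f(s)=(1+s)^{-\theta}$ with $0\le\theta<1/(d-1)$. Thinner horns, in particular those of finite volume, are not covered. An estimate of the present form is false for them; see Remark \ref{nec}.
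\end{remark}

For $D=\R^d$, the function $\Phi$ is comparable to the scale function of Bae, Kang, Kim and Lee \cite{BKKL}, who proved estimates with a one-jump term and an exponential term. See \cite{CKuW} for such estimates on metric measure spaces with a scale function independent of the point. In our setting the scale depends on the point through the geometry, and the main task is to identify it and to prove the functional inequalities that go with it.

The key step is a Poincar\'e inequality with constant $\Psi(K,r)$ on every convex body $K$ (Lemma \ref{PI}). We prove it on the John box by adding the contributions of all jump lengths, and carry it to the rest of $K$ along homothetic copies of the box. For a single jump length, related inequalities appear in the analysis of the ball walk \cite{KLS}. Horns are then treated by the method of remote and anchored balls \cite{GS}.

The analytic part adapts known tools: De Giorgi's iteration and the logarithmic lemma \cite{Ka,DKP,GHH}, Davies' method \cite{CKSt}, and Meyer's decomposition \cite{BGK}. Near-diagonal results for scales depending on the point can be found in \cite{GHH,GH}. We include full proofs because the uniformity of the constants is part of the theorem. The off-diagonal bounds match for two reasons. We choose Davies' parameter as in the Fuk--Nagaev inequality \cite{Na} and use H\"older continuity to pass to pointwise bounds. For the lower bound, we show that either a diffusive chain exists or the one-jump term dominates.

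\subsection{Relation with the spectral gap and recurrence}

For bounded $D$, let $\mu_1(D)$ be the infimum of $\E(u,u)/\|u-u_D\|_2^2$ over non-constant $u\in\F$. The first statement below replaces the Payne--Weinberger inequality. Together with \eqref{widths}, it determines $\mu_1(D)$ for the stable kernel, up to constants, from the diameter and two widths.

\begin{proposition}\label{gap}
{\rm(i)} If $D$ is bounded and convex with diameter $\ell$, then $\mu_1(D)\simeq\ell^{-2}\A(D,\ell)$.

{\rm(ii)} In the setting of Theorem \ref{Main}, the process with transition density $p$ is recurrent if and only if
\[
\int_1^\infty\frac{\Phi(x,r)}{rV(x,r)}\,dr=\infty
\]
for one, and then every, $x\in\oD$.
\end{proposition}

The proof is given in Section \ref{S5}.

\subsection{Two examples}

Let $d\ge2$ and $j(s)=s^{-d-\alpha}$. The constants here may depend on all the parameters.

\begin{example}
Let $D$ be a doubling horn and $d+\alpha>3$. By \eqref{hornv} below, with $h:=r\wedge f(x_1+r)$,
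\[
V(x,r)\simeq rh^{d-1},\qquad\Phi(x,r)\simeq r^2h^{\alpha-2}.
\]
Take $f(s)=(1+s)^{-\theta}$ with $0\le\theta<1/(d-1)$, and put $\gamma:=2+\theta(2-\alpha)$ and $\kappa:=(1-\theta(d-1))/\gamma$. For $t\ge1$, the kernel $p(t,0,y)$ lies between two expressions of the form
\[
C\,t^{-\kappa}\wedge C\Big(\frac t{|y|^{d+\alpha}}+t^{-\kappa}e^{-c|y|^\gamma/t}\Big).
\]
For $\theta>0$ we have $\gamma>2$, so this jump process spreads more slowly than Brownian motion. For $f(s)=\log^{-\theta}(2+s)$ and $t\ge2$, we get $p(t,0,0)\simeq t^{-1/2}\log^{\theta(d-\alpha/2)}t$.
\end{example}

\begin{example}
Let $D=\{x:x_1>0,\ |\tilde x|<x_1^a\}$ with $0<a<1$. For $r\ge1$, the widths of $D(0,r)$ are comparable to $r^a,\dots,r^a,r$. By \eqref{widths} and Proposition \ref{gap}, the process is recurrent exactly when
\[
a\le\frac1{d+1-\alpha}\quad\text{if }d+\alpha\ge3,\qquad a\le\frac\alpha2\quad\text{if }d+\alpha<3.
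\]
\end{example}

Section \ref{S2} isolates five geometric conditions and verifies them for both classes of domains. Sections \ref{S3} and \ref{S4} derive \eqref{HK} from these conditions, near and away from the diagonal respectively. Section \ref{S5} completes the proofs and contains further remarks.

\section{Preparations}\label{S2}

\subsection{Preliminary estimates}

For $K\subset D$, write
\[
\E_K(u):=\iint_{K\times K}(u(z)-u(z'))^2j(|z-z'|)\,dz\,dz',\qquad\Gamma(u)(z):=\int_D(u(z)-u(z'))^2j(|z-z'|)\,dz'.
\]
We consider the following conditions, with constants $C_0\ge2$ and $n\ge(d+\beta')\vee2$, for all $x,y\in\oD$, $r>0$ and $\lambda\ge1$.

\begin{itemize}
\item[(A1)] $V(x,\lambda r)\le C_0\lambda^nV(x,r)$.
\item[(A2)] $C_0^{-1}\lambda^\beta\le\Phi(x,\lambda r)/\Phi(x,r)\le C_0\lambda^n$, and $\Phi(x,r)\le C_0\Phi(y,r)$ if $|x-y|\le r$.
\item[(A3)] $\int_{D(x,r)}(u-u_{D(x,r)})^2\le C_0\Phi(x,r)\,\E_{D(x,C_0r)}(u)$ for all $u\in L^2(D(x,C_0r))$.
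\item[(A4)] There is a $(C_0/r)$-Lipschitz function $\eta:D\to[0,1]$, equal to $1$ on $D(x,r)$ and to $0$ outside $D(x,C_0r)$, with $\Gamma(\eta)\le C_0/\Phi(x,r)$ on $D$.
\item[(A5)] If $|x-y|=r$ and $m\in\mathbb N$, there are points $x=z_0,z_1,\dots,z_{2m}=y$ in $\oD$ with $\Phi(z_i,|z_i-z_{i-1}|)\le C_0\Psi(D(x,r),r/m)$ for $1\le i\le2m$.
\end{itemize}

\begin{theorem}\label{abs}
If an open set $D$ satisfies {\rm(A1)--(A5)}, then the conclusions of Theorem \ref{Main} hold, with constants depending only on $d,\beta,\beta',\Lambda,C_0$ and $n$.
\end{theorem}

We first record some consequences of (A1) and (A2) alone. Since $v_{D(x,r)}(s)\ge cV(x,r)$ for $r/2\le s\le r$, we have the first of the inequalities
\begin{equation}\label{tail}
V(x,r)j(r)\le\frac C{\Phi(x,r)},\qquad\int_{D\setminus B(x,r)}j(|x-z|)\,dz\le\frac C{\Phi(x,r)}.
\end{equation}
The second follows by summing over dyadic annuli. By (A2), $\Phi(x,R(x,t))\simeq t$. Hence, with $N=\Phi(x,r)/t$,
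\begin{equation}\label{R}
c\,(N^{1/n}\wedge N^{1/\beta})\le r/R(x,t)\le C\,(N^{1/n}\vee N^{1/\beta}).
\end{equation}
It also follows that $W(x,2t)\simeq W(x,t)$ and that, with constants depending on $A\ge1$,
\begin{equation}\label{comp}
R(y,t)\simeq R(x,t),\quad W(y,t)\simeq W(x,t)\qquad\text{if }|x-y|\le AR(x,t).
\end{equation}
Finally, $\rho^2j(\rho)\le C\int_{\rho/2}^\rho sj(s)\,ds$. Fubini's theorem and (A1) therefore give
\begin{equation}\label{second}
\int_{D(z,r)}|z-z'|^2j(|z-z'|)\,dz'\le C\int_0^rV(z,s)\,s\,j(s)\,ds.
\end{equation}

\begin{lemma}\label{crit}
Assume {\rm(A1)} and {\rm(A2)}. Let $\eta:D\to[0,1]$ be $(1/r)$-Lipschitz and vanish outside $D(x,11r)$. Suppose that $V(z,s)\le Cv_{D(x,4r)}(s)$ for all $s\le r$ and all $z\in D$ such that $\eta$ is not constant on $D(z,r)$. Then $\Gamma(\eta)\le C/\Phi(x,r)$.
\end{lemma}

\begin{proof}
By \eqref{second}, the points $z'\in D(z,r)$ contribute at most $Cr^{-2}\A(D(x,4r),r)\le C/\Phi(x,r)$ to $\Gamma(\eta)(z)$. The other points contribute at most $C/\Phi(z,r)$ if $z\in D(x,11r)$, and at most $j(r)V(x,11r)$ otherwise. Both bounds are at most $C/\Phi(x,r)$, by (A2) and \eqref{tail}.
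\end{proof}

\begin{lemma}\label{FK}
Assume {\rm(A1)--(A4)}, and put $\nu:=\beta/n$.

{\rm(i)} For $0<\rho<\rho'\le r$ there is a Lipschitz function $\eta:D\to[0,1]$, equal to $1$ on $D(x,\rho)$ and to $0$ outside $D(x,\rho')$, with $\Gamma(\eta)\le C(r/(\rho'-\rho))^{2n}/\Phi(x,r)$.

{\rm(ii)} If $w\in\F$ vanishes outside $D(x,r)$ and $|\{w\ne0\}|\le\sigma V(x,r)$, then
\[
\|w\|_2^2\le C\sigma^\nu\big(\Phi(x,r)\E(w,w)+\|w\|_2^2\big).
\]
\end{lemma}

\begin{proof}
(i) Cover $D(x,\rho)$ by at most $C(r/(\rho'-\rho))^d$ balls of radius $(\rho'-\rho)/C_0$ centered in it. Take the maximum of the corresponding functions $\eta_i$ from (A4), and use $\Gamma(\max_i\eta_i)\le\sum_i\Gamma(\eta_i)$.

(ii) We may assume that $\sigma=c_*\lambda^{-n}$ with $\lambda\ge1$ and $c_*$ small, since the claim is trivial for $\sigma>c_*$. Let $\{x_i\}$ be a maximal $(r/\lambda)$-separated subset of $D(x,r)$, and put $K_i=D(x_i,r/\lambda)$. By (A1), $|K_i|\ge2|\{w\ne0\}|$ if $c_*$ is small enough. The Cauchy--Schwarz inequality, (A3) and (A2) then give
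\[
\int_{K_i}w^2\le2\int_{K_i}(w-w_{K_i})^2\le C\lambda^{-\beta}\Phi(x,r)\,\E_{D(x_i,C_0r/\lambda)}(w).
\]
The enlarged balls have bounded overlap, so we can sum over $i$.
\end{proof}

\subsection{Convex domains}

Let $K$ be a bounded convex open set, with box $Q$ and widths $\ell_i$ as in Remark \ref{rem}(i). Let $o$ be the center of $Q$. Since $|K|\simeq\prod_i\ell_i$ and $|K+B_s|\simeq\prod_i(\ell_i+s)$,
\begin{equation}\label{vK}
v_K(s)\simeq\prod_i(\ell_i\wedge s)\simeq|Q\cap B(o,s)|\simeq\sup_{z\in\R^d}|K\cap B(z,s)|.
\end{equation}
Moreover, $v_{aK}(as)=a^dv_K(s)$. With \eqref{j}, this gives
\begin{equation}\label{mono}
\Psi(K',r)\le C\Psi(K,r)\ \text{ for convex }K'\supset K,\qquad\Psi(aK,ar)\le\Lambda a^\beta\Psi(K,r)\ \text{ for }0<a\le1.
\end{equation}

\begin{lemma}\label{PI}
If $K$ is convex and open with $\operatorname{diam}K\le2r$, then
\[
\int_K(u-u_K)^2\le C\,\Psi(K,r)\,\E_K(u),\qquad u\in L^2(K).
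\]
\end{lemma}

\begin{proof}
(i) Case 1: $K=Q$ is a box. Fix $s\le r$, and divide the $i$-th side into $n_i:=\lceil4\sqrt d\,\ell_i/s\rceil\le Cr/s$ equal parts. The resulting congruent cells $q$ have volume $|q|\simeq v_Q(s)$. Two points in the same cell, or in adjacent cells, are at distance less than $s$. The Poincar\'e inequality on a product of discrete paths gives
\[
\sum_q(u_q-u_Q)^2\le(\max_in_i)^2\sum_{q\sim q'}(u_q-u_{q'})^2.
\]
Also $\int_Q(u-u_Q)^2=\sum_q\int_q(u-u_q)^2+|q|\sum_q(u_q-u_Q)^2$. Jensen's inequality now yields
\[
v_Q(s)\int_Q(u-u_Q)^2\le\frac{Cr^2}{s^2}\iint_{Q\times Q}\I_{\{|z-z'|<s\}}(u(z)-u(z'))^2\,dz\,dz'.
\]
Multiply by $sj(s)$ and integrate over $s\in(0,r)$. Since $\int_\rho^\infty j(s)s^{-1}ds\le Cj(\rho)$ by \eqref{j}, we obtain $\A(Q,r)\int_Q(u-u_Q)^2\le Cr^2\E_Q(u)$.

(ii) Case 2: general $K$. Let $\vartheta:=1-1/(4d^{3/2})$. For $z\in K$ and $k\ge0$, put $Q_k^z:=z+\vartheta^k(Q-z)$. This is a box contained in $K$. The centers of $Q_k^z$ and $Q_{k+1}^z$ differ by at most $\vartheta^k\ell_i/8$ in the $i$-th direction. Hence $|Q_k^z\cap Q_{k+1}^z|\ge(3/4)^d\vartheta^{kd}|Q|$. Comparing both means with the mean over the intersection, and using Case 1 and \eqref{mono}, we get
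\[
|u_{Q_k^z}-u_{Q_{k+1}^z}|^2\le\frac{C\vartheta^{k\beta}\Psi(Q,r)}{\vartheta^{kd}|Q|}\big(\E_{Q_k^z}(u)+\E_{Q_{k+1}^z}(u)\big).
\]
For fixed $z'$, the set $\{z\in K:z'\in Q_k^z\}$ lies in $z'+\vartheta^k(K-K)$, so its volume is at most $C\vartheta^{kd}|Q|$. Therefore $\int_K\E_{Q_k^z}(u)\,dz\le C\vartheta^{kd}|Q|\,\E_K(u)$, and
\[
\int_K|u_{Q_k^z}-u_{Q_{k+1}^z}|^2\,dz\le C\vartheta^{k\beta}\Psi(Q,r)\,\E_K(u).
\]
We have $Q_0^z=Q$, and $u_{Q_k^z}\to u(z)$ at every Lebesgue point $z$. Summing the square roots over $k$ gives $\|u-u_Q\|_{L^2(K)}^2\le C\Psi(Q,r)\E_K(u)$. Finally, $\Psi(Q,r)\simeq\Psi(K,r)$ by \eqref{vK}.
\end{proof}

\begin{proposition}\label{convex}
Every convex open set satisfies {\rm(A1)--(A5)}, with constants depending only on $d,\beta,\beta'$ and $\Lambda$.
\end{proposition}

\begin{proof}
By convexity, $D(x,r)\subset D(x,\lambda r)\subset x+\lambda(D(x,r)-x)$. This gives (A1). Together with \eqref{mono}, it gives $c\lambda^\beta\le\Phi(x,\lambda r)/\Phi(x,r)\le C\lambda^2$. If $|x-y|\le r$, then $D(y,r)\subset D(x,2r)$, and so $\Phi(x,2r)\le C\Phi(y,r)$. Thus (A2) holds. Condition (A3) is Lemma \ref{PI}.

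For (A4), take
\begin{equation}\label{radial}
\eta(z):=(2-|z-x|/r)_+\wedge1.
\end{equation}
If $\eta$ is not constant on $D(z,r)$, then $D(z,r)\subset D(x,4r)$. So Lemma \ref{crit} applies, by \eqref{vK}.

For (A5), let $Q$ be the box of $K:=D(x,r)$, with center $o$. Put
\[
a_i:=(i/m)^{2/\beta},\qquad z_i:=x+a_i(o-x),\qquad0\le i\le m.
\]
For $i\ge1$ we have $|z_i-z_{i-1}|\le Ca_ir/i$, and $D(z_i,a_ir/i)$ contains a translate of $a_iK_i$, where $K_i:=Q\cap B(o,r/i)$. By \eqref{vK}, $v_{K_i}(s)\ge cv_K(s)$ for $s\le r/i$. So (A2) and \eqref{mono} give
\[
\Phi(z_i,|z_i-z_{i-1}|)\le Ca_i^\beta\Psi(K_i,r/i)\le C\Big(\frac im\Big)^2\frac{(r/i)^2}{\A(K,r/i)}\le C\Psi(K,r/m).
\]
The same construction, with the same box, joins $y$ to $o$. We reverse that chain, which is harmless by (A2), and concatenate.
\end{proof}

\subsection{Horn-shaped regions}

\begin{proposition}\label{horn}
Every doubling horn satisfies {\rm(A1)--(A5)}, with constants depending only on $d,\beta,\beta',\Lambda,C_f$ and the Lipschitz constant of $f$. Moreover, for $0<s\le r$,
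\begin{equation}\label{hornv}
V(x,r)\simeq r\big(r\wedge f(x_1+r)\big)^{d-1},\qquad v_{D(x,r)}(s)\simeq s\big(s\wedge f(x_1+r)\big)^{d-1}.
\end{equation}
\end{proposition}

\begin{proof}
After a dilation, which also rescales $j$, we may assume that $f(0)=1$. By \eqref{f}, $f(s)\le Cf(2s)$. Since $f$ is Lipschitz, it follows that $f(s)\simeq f(s')$ whenever $1+s\simeq1+s'$.

For a bounded open interval $I\subset(0,\infty)$, let $S_I:=\{z\in D:z_1\in I\}$ and $b:=f(\sup I)$. If $f\simeq b$ on $I$, then $F(z):=(z_1,b\tilde z/f(z_1))$ is a bi-Lipschitz map of $S_I$ onto the cylinder $Z_I:=I\times\{|\tilde z|<b\}$. Such a map changes $|K|$, $\E_K$ and $\inf_a\int_K(u-a)^2$ by bounded factors. The same holds for $|K+B_s|$, which is comparable to $s^d$ times a covering number.

Call $D(x,r)$ \emph{remote} if $r\le4+x_1/10$, and \emph{anchored} otherwise. For a remote ball, take $I=(x_1-r,x_1+r)\cap(0,\infty)$. Then
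\begin{equation}\label{sand}
Z_I\cap B(F(x),cr)\subset F(D(x,r))\subset Z_I\cap B(F(x),Cr).
\end{equation}
The outer two sets are convex, with widths comparable to $h,\dots,h,r$, where $h:=r\wedge f(x_1+r)$.

(i) \emph{Proof of \eqref{hornv}.} It suffices to show that
\[
|D(x,r)|\simeq rh^{d-1},\qquad|D(x,r)+B_s|\simeq r(h\vee s)^{d-1}\quad(0<s\le r).
\]
For remote balls, this follows from \eqref{sand}. An anchored ball has $r>4$, $x_1<10r$ and $h\simeq f(r)$. It contains the remote ball of radius $r/100$ centered at $(x_1+r/4,0)$, which gives the lower bounds. It is contained in $S_{(0,11r)}$, and for $0\le s\le r$,
\[
|S_{(0,11r)}+B_s|\le C\int_0^{11r}(f(a)+s)^{d-1}\,da+Cs(1+s)^{d-1}\le Cr(h\vee s)^{d-1}.
\]
Here we used \eqref{f}, both directly and in the form $rh^{d-1}\ge c$.

(ii) \emph{Conditions {\rm(A1)} and {\rm(A2)}.} The first is immediate from \eqref{hornv}. Also $\Phi(x,r)\simeq\psi(f(x_1+r),r)$, where
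\[
\psi(b,r):=r^2\Big/\int_0^r(s\wedge b)^{d-1}s^2j(s)\,ds.
\]
The function $\psi$ is non-increasing in $b$, and $\psi(ab,ar)\le\Lambda a^\beta\psi(b,r)$ for $a\le1$. So, for $b'\le b$ and $\lambda\ge1$,
\[
\Lambda^{-1}\lambda^\beta\psi(b,r)\le\psi(b',\lambda r)\le\lambda^2(b/b')^{d-1}\psi(b,r).
\]
Now (A2) follows from the monotonicity of $f$ and the inequality $f(s)\le Cf(2s)$.

(iii) \emph{Condition {\rm(A3)}.} For a remote ball, apply Lemma \ref{PI} to the largest set in \eqref{sand} and pull back by $F$.

For an anchored ball, let $S_k:=S_{(2^k-1,\,2^{k+2}-1)}$ for $k\ge0$. Choose $k_*$ with $2^{k_*}\simeq r$ such that $S:=S_0\cup\dots\cup S_{k_*}$ contains $D(x,r)$. Then $S\subset D(x,Cr)$. Lemma \ref{PI}, applied to cylinders, gives
\[
e_k:=\|u-u_{S_k}\|_{L^2(S_k)}\le C\big(\Phi(0,2^k)\,\E_S(u)\big)^{1/2},\qquad k\le k_*.
\]
We have $|u_{S_k}-u_{S_{k+1}}|\le|S_k\cap S_{k+1}|^{-1/2}(e_k+e_{k+1})$. By \eqref{f}, $|S_0\cup\dots\cup S_k|\le C|S_k\cap S_{k+1}|$. Telescoping the means, we find
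\[
\|u-u_{S_{k_*}}\|_{L^2(S)}\le\sum_{k\le k_*}e_k+\sum_{k<k_*}|S_0\cup\dots\cup S_k|^{1/2}|u_{S_k}-u_{S_{k+1}}|\le C\sum_{k\le k_*}e_k.
\]
By (A2), the last sum is at most $C(\Phi(x,r)\E_S(u))^{1/2}$.

(iv) \emph{Condition {\rm(A4)}.} For a remote ball, use \eqref{radial}. For an anchored ball, use $\eta(z):=(3-(z_1-x_1)/r)_+\wedge1$, which vanishes outside $D(x,11r)$. In both cases, $f(z_1)\le Cf(x_1+r)$ whenever $\eta$ is not constant on $D(z,r)$. So Lemma \ref{crit} applies, by \eqref{hornv}.

(v) \emph{Condition {\rm(A5)}.} Since $f$ is non-increasing, $x$ and $y$ are joined in $\oD$ by a horizontal segment together with a segment in one cross-section. This path has length at most $2r$, and $z_1\le x_1+r$ along it. Cut it into $2m$ pieces of equal length. At each division point $z$,
\[
\Phi(z,r/m)\le C\psi(f(x_1+2r),r/m)\le C\Psi(D(x,r),r/m).
\]
This proves (A5).
\end{proof}

In Sections \ref{S3} and \ref{S4}, $D$ is any open set satisfying (A1)--(A5).

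\section{Case I: $\Phi(x,|x-y|)\le\delta_0t$ for a small constant $\delta_0>0$}\label{S3}

Let $\F':=\F+\R$. A Lipschitz function of an element of $\F'$ belongs to $\F'$. The product of an element of $\F'$ with a Lipschitz function $\eta$ of bounded support belongs to $\F$, because $\Gamma(\eta)$ is bounded and integrable. Expanding the integrands gives
\begin{equation}\label{id}
\E(w,w\eta^2)=\E(w\eta,w\eta)-\frac12\iint w(z)w(z')(\eta(z)-\eta(z'))^2J(z,z')\,dz\,dz'.
\end{equation}
A \emph{test function in $K$} is a non-negative element of $\F$ that vanishes outside $K$. Until the kernel is constructed, pointwise inequalities are meant almost everywhere.

\subsection{Local boundedness and continuity}

\begin{lemma}\label{DG}
Let $T=\Phi(x,r)$ and $G\ge0$. Let $u\ge0$ be the sum of a constant and an element of $C^1([T/2,T];\F)$. Suppose that
\[
\int\varphi\,\partial_tu+\E(u,\varphi)\le\frac GT\int\varphi
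\]
for all $t\in[T/2,T]$ and all test functions $\varphi$ in $D(x,r)$. Put
\[
H:=T\sup_t\int_{D\setminus B(x,r/2)}u(t,z)j(|x-z|)\,dz.
\]
Then, for every $\eps\in(0,1]$,
\[
u(T,\cdot)\le\eps(G+H)+C_\eps\sup_t\Big(\frac1{V(x,r)}\int_{D(x,r)}u(t,\cdot)^2\Big)^{1/2}\qquad\text{on }D(x,r/2).
\]
\end{lemma}

\begin{proof}
Write $V=V(x,r)$, and fix $h>0$ with $h\ge\eps(G+H)$. Put
\[
r_k:=(1+2^{-k})r/2,\quad D_k:=D(x,r_k),\quad t_k:=(1-2^{-k-1})T,\quad h_k:=(1-2^{-k})h,
\]
and $U_k:=\sup_{t_k\le t\le T}V^{-1}\int_{D_k}(u-h_k)_+^2$.

Fix $k$ with $U_k>0$. Let $\eta$ be the function of Lemma \ref{FK}(i) for the radii $r_{k+1}$ and $(r_k+r_{k+1})/2$. Let $w:=(u-h_{k+1})_+$ and $Y(t):=\int w^2\eta^2$. We test with $w\eta^2$ and use $\E(u,w\eta^2)\ge\E(w,w\eta^2)$ and \eqref{id}. If $\eta(z)>0$ and $z'\notin D_k$, then $J(z,z')\le C2^{kn}j(|x-z'|)$. Hence
\[
\frac12Y'+\E(w\eta,w\eta)\le\frac{C^{k+1}}T\Big(\int_{D_k}w^2+(G+H)\int_{D_k}w\Big).
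\]
For $t\ge t_k$, Chebyshev's inequality gives $\int_{D_k}w\le2^{k+1}VU_k/h$. It also gives $|\{w\eta\ne0\}|\le\sigma V$ with $\sigma:=4^{k+1}U_k/h^2$. By Lemma \ref{FK}(ii) and the bound $Y\le VU_k$,
\[
Y'\le-\frac c{\sigma^\nu T}\,Y+\frac{C^{k+1}VU_k}{\eps T}\qquad\text{on }[t_k,T].
\]
Integrate this inequality and use $e^{-a}\le1/a$. For $t\ge t_{k+1}$ we obtain $Y(t)\le\eps^{-1}C^{k+1}\sigma^\nu VU_k$. Thus
\[
U_{k+1}/h^2\le\eps^{-1}C^{k+1}(U_k/h^2)^{1+\nu}.
\]
Consequently there is $c_\eps>0$ such that $U_k\to0$ whenever $U_0\le c_\eps h^2$. In that case $u(T,\cdot)\le h$ on $D(x,r/2)$. Take $h=\eps(G+H)+(U_0/c_\eps)^{1/2}$; if this is zero, there is nothing to prove.
\end{proof}

\begin{lemma}\label{growth}
There is $\delta\in(0,1/2)$ with the following property. Let $T=\Phi(x,r)$, and let $0\le u\in\F'$ satisfy $\E(u,\varphi)\ge-\delta T^{-1}\int\varphi$ for all test functions $\varphi$ in $D(x,C_0^2r)$. If $u\ge1/2$ on at least half of $D(x,r)$, then $u\ge\delta$ on $D(x,r/2)$.
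\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\delta$. Let $\eta$ be given by (A4) for the radius $C_0r$, and test with $\eta^2/(u+\delta)$. For $a,a'>0$,
\[
(a-a')\Big(\frac{\xi^2}a-\frac{\xi'^2}{a'}\Big)=(\xi-\xi')^2-\Big(\xi\sqrt{a'/a}-\xi'\sqrt{a/a'}\Big)^2.
\]
When $\xi=\xi'=1$, the last square is at least $\log^2(a/a')$. Since $\E(\eta,\eta)\le CV(x,r)/T$, it follows that
\[
\E_{D(x,C_0r)}(\log(u+\delta))\le CV(x,r)/T.
\]
Let $\chi(s):=\log(1+1/(s+\delta))$ and $w:=\chi(u)$. Then $w$ is a $1$-Lipschitz function of $\log(u+\delta)$, and $w\le\log3$ on half of $D(x,r)$. By (A3), $\int_{D(x,r)}w^2\le CV(x,r)$.

The function $\chi$ is convex, with $-1/\delta\le\chi'<0$. So, for bounded test functions $\varphi$ in $D(x,r)$,
\[
\E(w,\varphi)\le\E(u,\chi'(u)\varphi)\le T^{-1}\int\varphi.
\]
This extends to all test functions by truncation. Apply Lemma \ref{DG} to the time-independent function $w$, with $G=1$. By \eqref{tail}, $H\le C\log(1+1/\delta)$. For a suitable fixed $\eps$, we get $w\le\frac12\log(1+1/\delta)+C$ on $D(x,r/2)$. Where $u<\delta$, we have $w>\log(1+1/(2\delta))$. These two bounds are incompatible when $\delta$ is small.
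\end{proof}

\begin{lemma}\label{osc}
There is $\theta\in(0,1]$ with the following property. Let $u$ belong to the domain of $L$, and suppose that
\[
|u|+\Phi(x,r)|Lu|\le1\ \text{ on }D(x,r),\qquad\Phi(x,r)\int_{D\setminus B(x,r)}|u(z)|j(|x-z|)\,dz\le1.
\]
Then the essential oscillation of $u$ on $D(x,\rho)$ is at most $C(\rho/r)^\theta$ for all $\rho\le r$.
\end{lemma}

\begin{proof}
Let $M\ge4C_0^2$ be chosen below. Put $r_k:=M^{-k}r$ and $\omega_k:=2(1-\delta)^k$. It suffices to find nested closed intervals $I_k$ of length $\omega_k$ with $u\in I_k$ on $D(x,r_k)$. We start with $I_0=[-1,1]$.

Given $I_0,\dots,I_k$, put $\rho:=2r_{k+1}$. One of the functions $(u-\min I_k)/\omega_k$ and $(\max I_k-u)/\omega_k$ is at least $1/2$ on half of $D(x,\rho)$. Call it $w$. Its negative part $w_-$ vanishes on $D(x,r_k)$. It is at most $2^{k-i+1}$ on $D(x,r_{i-1})$ for $1\le i\le k$, and at most $2^k(1+|u|)$ everywhere. For test functions $\varphi$ in $D(x,C_0^2\rho)$,
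\[
\E(w_+,\varphi)\ge-\int\varphi(z)\Big(\frac{|Lu(z)|}{\omega_k}+\int w_-(z')J(z,z')\,dz'\Big)dz.
\]
By \eqref{tail} and (A2), the expression in parentheses is at most
\[
C\sum_{i=0}^k\frac{2^{k-i+1}}{\Phi(x,r_i)}\le\frac C{\Phi(x,\rho)}\sum_{l\ge1}(2M^{-\beta})^l.
\]
Fix $M$ so large that this is at most $\delta/\Phi(x,\rho)$. Lemma \ref{growth} gives $w\ge\delta$ on $D(x,r_{k+1})$, and this defines $I_{k+1}$.
\end{proof}

\subsection{Near-diagonal estimates}

\begin{lemma}\label{kernel}{\bf (Upper bound and continuity)}
The semigroup has a continuous, symmetric, non-negative kernel $p$ on $(0,\infty)\times\oD\times\oD$, and
\begin{equation}\label{DUE}
p(t,x,y)\le C\big(W(x,t)W(y,t)\big)^{-1/2}.
\end{equation}
If $\tau\le1$, $|x-x'|\le\tau R(x,t)$ and $|y-y'|\le\tau R(y,t)$, then
\begin{equation}\label{Hol}
|p(t,x,y)-p(t,x',y')|\le C\tau^\theta\big(W(x,t)W(y,t)\big)^{-1/2}.
\end{equation}
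\end{lemma}

\begin{proof}
Let $\|g\|_2\le1$. By the Cauchy--Schwarz inequality and \eqref{tail}, for every $r>0$,
\begin{equation}\label{L2tail}
\Phi(x,r)\int_{D\setminus B(x,r)}|g(z)|j(|x-z|)\,dz\le CV(x,r)^{-1/2}.
\end{equation}
Choose $r\simeq R(x,t)$ with $\Phi(x,2r)\le t/2$. Apply Lemma \ref{DG}, with radius $2r$, to $s\mapsto P_s|g|$. Since $P_s$ is a contraction of $L^2$, we obtain $|P_sg|\le CW(x,t)^{-1/2}$ on $D(x,r)$ for all $s\ge t/2$.

By the spectral theorem, $LP_tg=P_{t/2}(LP_{t/2}g)$ with $\|LP_{t/2}g\|_2\le2/t$. Together with \eqref{L2tail}, this shows that Lemma \ref{osc} applies to $cW(x,t)^{1/2}P_tg$. Hence $P_tg$ has a continuous version on $\oD$.

Write this version as $P_tg(x)=\langle k_t(x),g\rangle$ with $k_t(x)\in L^2(D)$. We have shown that $\|k_t(x)\|_2\le CW(x,t)^{-1/2}$ and, using \eqref{comp}, that
\[
\|k_t(x)-k_t(x')\|_2\le C\tau^\theta W(x,t)^{-1/2}\qquad\text{if }|x-x'|\le\tau R(x,t).
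\]
Also $k_{t+s}(x)=P_sk_t(x)$. The function $p(t,x,y):=\langle k_{t/2}(x),k_{t/2}(y)\rangle$ has all the stated properties.
\end{proof}

\begin{lemma}\label{NDL}{\bf (Lower bound)}
We have $\int_Dp(t,x,y)\,dy=1$. There is $a_0\in(0,1)$ such that
\begin{equation}\label{ndl}
p(t,x,y)\ge c/W(x,t)\qquad\text{whenever }|x-y|\le a_0R(x,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $E:=D(x,C_0r)$ and
\[
u:=1-t^{-1}\int_0^\infty e^{-s/t}P_s\I_E\,ds.
\]
Then $u\in\F'$ is continuous, and $0\le u\le1$. Moreover, $\E(u,\varphi)=-t^{-1}\int u\varphi$ for test functions $\varphi$ in $E$. Take $\varphi=u\eta^2$ with $\eta$ from (A4). By \eqref{id},
\[
\int_{D(x,r)}u^2\le t\,\E(\eta,\eta)\le CtV(x,r)/\Phi(x,r).
\]
Lemma \ref{DG}, with $G=0$ and $H\le C$, gives
\[
u(x)\le C\eps+C_\eps\big(t/\Phi(x,r)\big)^{1/2}.
\]
Letting $r\to\infty$ and then $\eps\to0$, we get $t^{-1}\int_0^\infty e^{-s/t}P_s1(x)\,ds=1$. Since $P_s1(x)\le1$ is non-increasing in $s$, it equals $1$.

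Next, fix $\eps$ and $r\simeq R(x,t)$ so that $u(x)\le1/2$. Then $P_s\I_E(x)\ge1/4$ for some $s\ge t/4$. The function $p(\cdot,x,x)$ is non-increasing, so
\[
p(t/2,x,x)\ge p(2s,x,x)\ge|E|^{-1}(P_s\I_E(x))^2\ge c/W(x,t).
\]
Replace $t$ by $2t$ and apply \eqref{Hol} to obtain \eqref{ndl}.
\end{proof}

By \eqref{R}, we can fix $\delta_0\in(0,1)$ such that $\Phi(x,|x-y|)\le\delta_0t$ implies $|x-y|\le a_0R(x,t)$. In this range $q_c(t,x,y)\simeq1/W(x,t)$ for each fixed $c$. So \eqref{DUE}, \eqref{comp} and \eqref{ndl} give the following statement.

\begin{proposition}\label{caseI}
Estimate \eqref{HK} holds when $\Phi(x,|x-y|)\le\delta_0t$.
\end{proposition}

\section{Case II: $\Phi(x,|x-y|)\ge\delta_0t$}\label{S4}

Throughout this section we write
\[
r:=|x-y|,\qquad V:=V(x,r),\qquad N:=\Phi(x,r)/t\ge\delta_0,\qquad\kappa:=t\,j(r)V.
\]
By \eqref{tail}, \eqref{R}, (A1) and (A2),
\begin{equation}\label{basic}
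\kappa\le C/N,\qquad cN^{-n/\beta}V\le W(z,t)\le CV\quad\text{for }z=x,y.
\end{equation}
In particular, $q_c(t,x,y)\simeq tj(r)+e^{-cN}/W(x,t)$.

We shall use Meyer's decomposition in the following standard form. Let $J=J_1+J_2$ with symmetric non-negative kernels, and suppose that $k(z):=\int_DJ_2(z,z')\,dz'$ is bounded. Let $P_t^1$ be the semigroup of the form with kernel $J_1$ and domain $\F$. Let $\widetilde P_t$ be the same semigroup with the killing potential $k$ added. Then $0\le\widetilde P_t\le P_t^1$. The generator $L$ is a bounded perturbation of the generator of $\widetilde P_t$, so
\begin{equation}\label{Duh}
P_t=\widetilde P_t+\int_0^tP_{t-s}\mathcal J\widetilde P_s\,ds,\qquad\mathcal Jg(z):=\int_DJ_2(z,z')g(z')\,dz'.
\end{equation}
All three semigroups are contractions of $L^1$.

\begin{lemma}\label{upper}{\bf (Upper bound)}
We have $p(t,x,y)\le C(\kappa+e^{-cN})/V$.
\end{lemma}

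\begin{proof}
By \eqref{DUE} and \eqref{basic}, we may assume that $N$ is large. Let $\eta$ be given by (A4) for the radius $r/(4C_0)$. It vanishes outside $D(x,r/4)$, is $(C_1/r)$-Lipschitz with $C_1=4C_0^2$, and satisfies $\Gamma(\eta)\le C/(Nt)$. Let $M\ge4$ be a constant to be chosen, and take $J_1:=J\,\I_{\{|z-z'|\le r/M\}}$.

(i) \emph{An integrated estimate.} Let $\lambda\ge1$ and $\zeta:=e^{\lambda\eta}$. For $u=P_s^1g$ with $g\ge0$, the identity \eqref{id}, applied with $J_1$ and $\zeta$, gives
\[
\frac12\frac d{ds}\|\zeta u\|_2^2\le\gamma\|\zeta u\|_2^2,\qquad\gamma:=\sup_z\int\big(\cosh(\lambda\eta(z)-\lambda\eta(z'))-1\big)J_1(z,z')\,dz'.
\]
The points with $|z-z'|\le r/\lambda$ contribute at most $C\lambda^2\Gamma(\eta)$ to $\gamma$. For the other points, the integrand vanishes unless $z'\in D(x,r)$. So they contribute at most $Ce^{C_1\lambda/M}j(r/\lambda)V$. Since $j(r/\lambda)\le\Lambda\lambda^nj(r)$,
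\[
t\gamma\le C_2\lambda^2/N+C_M\,e^{2C_1\lambda/M}\kappa.
\]
We choose
\[
\lambda:=\frac N{2C_2}\wedge\frac M{2C_1}\log\frac1\kappa,
\]
which is at least $1$ for large $N$, by \eqref{basic}. Then $t\gamma\le\lambda/2+C_M$.

Put $\sigma:=e^{-\lambda/(4n)}/(4C_0)$, $E_x:=D(x,\sigma r)$ and $E_y:=D(y,\sigma r)$. Since $\eta=1$ on $E_x$ and $\eta=0$ on $E_y$,
\[
\langle\I_{E_x},P_t^1\I_{E_y}\rangle\le e^{-\lambda+t\gamma}|E_x|^{1/2}|E_y|^{1/2}\le C_Me^{-\lambda/2}|E_x|^{1/2}|E_y|^{1/2}.
\]
Both sets have volume at least $ce^{-\lambda/4}V$, and $J_2\le C_Mj(r)$. By \eqref{Duh}, the mean $\bar p$ of $p(t,\cdot,\cdot)$ over $E_x\times E_y$ therefore satisfies
\[
V\bar p\le C_M(e^{-\lambda/4}+\kappa).
\]

(ii) \emph{The pointwise estimate.} By \eqref{R}, we have $\sigma r\le\tau(R(x,t)\wedge R(y,t))$ with $\tau:=C\sigma N^{1/\beta}$. Use \eqref{Hol} if $\tau\le1$, and \eqref{DUE} if $\tau>1$. In both cases, \eqref{basic} gives $Vp(t,x,y)\le V\bar p+C\tau^\theta N^{n/\beta}$. Hence
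\[
Vp(t,x,y)\le C_M\big(\kappa+N^be^{-a\lambda}\big),\qquad a:=\frac\theta{4n},\quad b:=\frac{n+\theta}\beta.
\]
The exponents $a$ and $b$ do not depend on $M$. Fix $M$ with $aM/(2C_1)\ge b+1$. Then, since $N\kappa\le C$,
\[
N^be^{-a\lambda}\le N^be^{-aN/(2C_2)}+N^b\kappa^{b+1}\le C(e^{-cN}+\kappa).
\]
This is the required bound.
\end{proof}

\begin{lemma}\label{jump}{\bf (Lower bound by one jump)}
We have $p(t,x,y)\ge c\,t\,j(r)$.
\end{lemma}

\begin{proof}
Let $z\in D(x,r/8)\cup D(y,r/8)$ and $s\le t$. Then $R(z,s)\le Cr$, so \eqref{ndl} and (A1) give
\begin{equation}\label{mass}
\int_{D(z,r/8)}p(s,z,z')\,dz'\ge m_0
\end{equation}
for a constant $m_0>0$.

Put $E_x:=D(x,r/4)$ and $E_y:=D(y,r/4)$. Let $J_2$ be the restriction of $J$ to $(E_x\times E_y)\cup(E_y\times E_x)$. Then $\|k\|_\infty\le Cj(r)V\le C/t$. Let $g_x$ and $g_y$ be bounded probability densities supported in $D(x,r/8)$ and $D(y,r/8)$ respectively.

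By \eqref{Duh}, $\|P_sg_y-\widetilde P_sg_y\|_1\le s\|k\|_\infty$. With \eqref{mass}, this shows that $\int_{E_y}\widetilde P_sg_y\ge m_0/2$ for $s\le c_*t$, where $c_*\in(0,1)$ is a constant. Also $\int_{E_x}P_{t-s}g_x\ge m_0$. Using \eqref{Duh} again,
\[
\langle g_x,P_tg_y\rangle\ge\int_0^{c_*t}\langle P_{t-s}g_x,\mathcal J\widetilde P_sg_y\rangle\,ds\ge c\,t\,j(r).
\]
Now let $g_x$ and $g_y$ concentrate at $x$ and $y$, and use the continuity of $p$.
\end{proof}

\begin{lemma}\label{gauss}{\bf (Gaussian lower bound)}
We have $p(t,x,y)\ge c\,e^{-CN}/W(x,t)$.
\end{lemma}

\begin{proof}
We first show that there are $\delta_1,c_*\in(0,1)$ such that, for any $s>0$ and any points $z_0,\dots,z_l\in\oD$,
\begin{equation}\label{chain}
\max_i\Phi(z_i,|z_i-z_{i-1}|)\le\delta_1s\quad\Longrightarrow\quad p(ls,z_0,z_l)\ge c_*^l/W(z_0,s).
\end{equation}
Put $E_i:=D(z_i,aR(z_i,s))$ with $a\in(0,1)$. Choose $\delta_1$ by \eqref{R} so that $|z_i-z_{i-1}|\le aR(z_i,s)$. If $a$ is small enough, then \eqref{comp} and \eqref{ndl} give $p(s,z,z')\ge c/W(z_{i-1},s)$ for $z\in\overline E_{i-1}$ and $z'\in\overline E_i$. Since $|E_i|\ge cW(z_i,s)$, the semigroup property yields \eqref{chain}.

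Let $K:=D(x,r)$ and $m:=\lceil4C_0N/\delta_1\rceil$, so that $m\simeq N$.

(i) Case 1: $\A(K,r/m)\ge\A(K,r)/2$. Then $\Psi(K,r/m)\le2\Phi(x,r)/m^2$. So the chain in (A5) satisfies
\[
\Phi(z_i,|z_i-z_{i-1}|)\le\frac{2C_0Nt}{m^2}\le\delta_1\frac t{2m}.
\]
Apply \eqref{chain} with $l=2m$ and $s=t/(2m)$, and use $W(x,s)\le W(x,t)$.

(ii) Case 2: $\A(K,r/m)<\A(K,r)/2$. Since $v_K\le CV$,
\[
\frac{r^2}{2Nt}=\frac12\A(K,r)\le\int_{r/m}^rv_K(s)\,s\,j(s)\,ds\le CVr^2m^nj(r).
\]
Thus $\kappa\ge cN^{-n-1}$. By Lemma \ref{jump} and \eqref{basic},
\[
p(t,x,y)\ge\frac{c\kappa}V\ge\frac{cN^{-n-1-n/\beta}}{W(x,t)}\ge\frac{ce^{-N}}{W(x,t)}.
\]
So the bound holds in both cases.
\end{proof}

Combining the three lemmas with \eqref{basic}, we obtain the following statement.

\begin{proposition}\label{caseII}
Estimate \eqref{HK} holds when $\Phi(x,|x-y|)\ge\delta_0t$.
\end{proposition}

\section{Further remarks for Theorem \ref{Main}}\label{S5}

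Theorem \ref{abs} is the combination of Lemmas \ref{kernel} and \ref{NDL} with Propositions \ref{caseI} and \ref{caseII}. Theorem \ref{Main} follows from it by Propositions \ref{convex} and \ref{horn}.

Summing Lemma \ref{upper} over dyadic annuli gives
\[
\int_{D\setminus B(x,r)}p(t,x,y)\,dy\le\frac{Ct}{\Phi(x,r)}\le\frac{Ct}{r^2}\int_0^rs^{d+1}j(s)\,ds,
\]
where the second inequality uses $v_K(s)\le s^d$. The right side does not depend on $x$, and tends to $0$ as $t\to0$ or $r\to\infty$. Hence $p$ is the transition density of a conservative Feller process on $\oD$. This is the reflected process, and it can be started at every point.

\begin{proof}[Proof of Proposition \ref{gap}]
(i) The lower bound is Lemma \ref{PI} with $K=D$ and $r=\ell$. For the upper bound, let $u$ be the coordinate along the longest side of the box $Q$ of $D$. Then
\[
\|u-u_D\|_2^2\ge\int_Q(u-u_Q)^2\ge c\ell^2|D|.
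\]
By \eqref{second} and \eqref{vK}, $\E(u,u)\le C|D|\A(D,\ell)$.

(ii) The kernel is continuous and positive. So the process is recurrent exactly when $\int_1^\infty p(t,x,x)\,dt=\infty$ for one, and then every, $x$. By \eqref{HK}, $p(t,x,x)\simeq1/W(x,t)$. Choose $\lambda>1$ by (A2) so that $\Phi(x,\lambda r)\ge2\Phi(x,r)$ for all $r$. The integral of $1/W(x,t)$ between $\Phi(x,\lambda^k)$ and $\Phi(x,\lambda^{k+1})$ is comparable to $\Phi(x,\lambda^k)/V(x,\lambda^k)$. Summing over $k$ gives the criterion.
\end{proof}

\begin{remark}
Theorem \ref{Main} implies a Harnack inequality of Li--Yau type, with constants that are uniform over convex domains. There is $A>1$ such that, for all Borel $g\ge0$,
\[
P_tg(x)\le CP_{At}g(x')\qquad\text{whenever }|x-x'|\le R(x,t).
\]
It suffices to check that $q_{c_4}(t,x,y)\le Cq_{c_2}(At,x',y)$ for all $y$. If $|x-y|\le2R(x,t)$, both sides are comparable to $1/W(x,t)$. Otherwise $|x'-y|\simeq|x-y|$ and $\Phi(x',|x'-y|)\le C'\Phi(x,|x-y|)$, and we take $A\ge C'c_2/c_4$.
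\end{remark}

\begin{remark}\label{nec}
Condition \eqref{f} cannot be removed. Let $f$ be non-increasing with $f(2s)\simeq f(s)$, as in \cite{CKW}. Suppose that the lower bound in \eqref{HK} holds on the corresponding horn, with any function satisfying (A2) in place of $\Phi$. Integrating it over $D(x,2r)$ at time $\Phi(x,r)$ gives $V(x,2r)\le CV(x,r)$. Taking $x=(r,0)$ with $r\ge f(0)$, we get
\[
\int_0^rf(s)^{d-1}\,ds\le CV(x,2r)\le CV(x,r/2)\le Crf(r)^{d-1}.
\]
This is \eqref{f}, since the range $r<f(0)$ is trivial. Thus thinner horns require estimates of a different form, which we do not obtain here.
\end{remark}

\end{document}
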